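\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\def\p{\mathsf{P}}
\def\E{\mathsf{E}}
\def\J{\mathcal{J}}
\def\N{\mathcal{N}}
\def\sm{\setminus}

\begin{document}

\title{FO convergence law for sparse random graphs\\ first fails at quantifier depth 5}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a first order sentence divergent if, for some $\alpha>0$, its probability on $G(n,n^{-\alpha})$ has no limit. We prove that the minimum quantifier depth of a divergent sentence equals 5 and that the minimum number of its variables equals 3.
\end{abstract}

\section{Introduction}

This paper asks how simple a first order (FO) sentence about a sparse random graph can be if its probability has no limit. As usual, $G(n,p)$ is the graph on $[n]=\{1,\ldots,n\}$ in which edges appear independently with probability $p$, and `a.a.s.' means `with probability tending to 1'. Sentences use the relations $=$ and $\sim$ (adjacency). The \emph{quantifier depth} of a sentence is the length of its longest chain of nested quantifiers~\cite{libkin}. We write $\mathrm{FO}_k$ for the class of sentences of depth at most $k$.

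\begin{defin}
$G(n,p)$ obeys the \emph{convergence law} for a class of sentences if $\lim_{n\to\infty}\p(G(n,p)\models\varphi)$ exists for every $\varphi$ in the class. It obeys the \emph{0-1 law} if all these limits also belong to $\{0,1\}$.
\end{defin}

For constant $p$, the FO 0-1 law is a theorem of Glebskii, Kogan, Liogon'kii and Talanov~\cite{glebskii} and of Fagin~\cite{fagin}. For $p=n^{-\alpha}$, even convergence depends on the exponent.

\begin{theorem}[S. Shelah, J. Spencer, 1988, \cite{ss}; J. F. Lynch, 1992, \cite{lynch}]\label{th:ss}
If $\alpha>0$ is irrational or $\alpha\geq1$, then $G(n,n^{-\alpha})$ obeys the FO convergence law. If $\alpha\in(0,1)$ is rational, then it does not.
\end{theorem}

The divergent sentences behind this theorem interpret a segment of arithmetic in the random graph (see~\cite{strange}). Sentences of small depth behave better.

\begin{theorem}[M. E. Zhukovskii, 2012, 2014, \cite{zh01,zhconv}]\label{th:zh}
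Let $k\geq3$. For $0<\alpha<\frac1{k-2}$, the graph $G(n,n^{-\alpha})$ obeys the $\mathrm{FO}_k$ 0-1 law. For $\alpha=\frac1{k-2}$, it obeys the $\mathrm{FO}_k$ convergence law.
\end{theorem}

Hence a divergent sentence has depth at least 4. We are not aware of a better lower bound, or of an attempt to minimise the depth in Theorem~\ref{th:ss}. Short divergent sentences are known in stronger logics, such as existential monadic logic on dense random graphs~\cite{zhemso} and infinitary logic with $k\geq4$ variables at $\alpha=\frac1{k-1}$~\cite{mcarthur}. In the latter case, finite sentences with $k$ variables still obey the 0-1 law~\cite{rz}.

Another irregularity of FO logic has been located exactly. The \emph{$k$-spectrum} consists of the exponents at which the $\mathrm{FO}_k$ 0-1 law fails. The 5-spectrum is infinite~\cite{zhinf}, and this is optimal.

\begin{theorem}[Y. Yarovikov, M. Zhukovskii, 2021, \cite{yz}]\label{th:yz}
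The $4$-spectrum is finite.
\end{theorem}

Theorem~\ref{th:yz} does not say what happens at the points of the 4-spectrum, and these are the only points where the $\mathrm{FO}_4$ convergence law could fail. Our main result is the following.

\begin{theorem}\label{th:main}
\begin{enumerate}
\item For every $\alpha>0$, $G(n,n^{-\alpha})$ obeys the $\mathrm{FO}_4$ convergence law.
\item There is a graph property $\mathcal L$, expressed by a FO sentence of quantifier depth $5$ and also by a FO sentence with $3$ variables, such that, as $m\to\infty$ over even integers,
\[
\p\bigl(G(n,n^{-2/3})\in\mathcal L\bigr)\to
\begin{cases}0&\text{for } n=\lceil e^{m^2+m}\rceil,\\ 1&\text{for } n=\lceil e^{m^2-m/2}\rceil.\end{cases}
\]
\end{enumerate}
\end{theorem}

Two variables do not suffice for divergence. For $\alpha<1$, a.a.s.\ every vertex has a neighbour and a non-neighbour, and all such graphs satisfy the same sentences with two variables. For $\alpha\geq1$, Theorem~\ref{th:ss} applies.

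\begin{corollary}
The minimum quantifier depth of a divergent FO sentence equals $5$. The minimum number of variables of such a sentence equals $3$.
\end{corollary}

The proof of Part 1 uses the key idea of~\cite{yz,yar}. The first vertex chosen in the Ehrenfeucht game is assigned a finite \emph{profile}, which lists its dense neighbourhoods together with their small neutral extensions. Duplicator then reproduces this profile by a generic extension. In~\cite{yz} the exponent is slightly above $3/5$, where the number of $3/5$-neutral extensions of a vertex is bounded. We work at the rational point itself, where it is not, and we treat all rational $\alpha\in(1/2,1)$ at once.

Part 2 exploits the same extensions. At $\alpha=2/3$, neutral extensions built on pairs of neutral extensions give a vertex a definable set of $m^2$ vertices. Such a set exists only if $m^2\leq\ln n+O(m)$, and it is within distance 3 of every vertex only if $m^2\geq\ln n-o(m)$. The resulting window is shorter than the gap between consecutive even squares. A competition of this kind between existence and domination was used for monadic sentences in~\cite{zhemso}.

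Section~\ref{sc:known} recalls the tools we need. Section~\ref{sc:new} contains auxiliary claims and the definition of $\mathcal L$. In Section~\ref{sc:lemmas} we prove three lemmas that make up Duplicator's strategy, and in Section~\ref{sc:proof} we prove Theorem~\ref{th:main}.

\section{Known definitions and statements}\label{sc:known}

\subsection{Ehrenfeucht game}

The game is played on graphs $\Gamma,\Gamma'$. In each round, Spoiler picks a vertex in one of them and Duplicator answers in the other. Duplicator wins if the resulting correspondence preserves equality and adjacency.

\begin{theorem}[A. Ehrenfeucht, R. Fra\"{\i}ss\'e, see \cite{libkin}]\label{th:ef}
Duplicator has a winning strategy in $k$ rounds if and only if $\Gamma$ and $\Gamma'$ satisfy the same $\mathrm{FO}_k$ sentences.
\end{theorem}

\subsection{Subgraphs and extensions}

Fix a rational $\alpha\in(0,1)$ with denominator $q$, and let $p=n^{-\alpha}$, $G=G(n,p)$. We identify a set of vertices with the subgraph it induces. Let $e(S)$ be the number of edges inside $S$, let $e(S,R)$ be the number of edges between $S$ and $R$, and put $f(S)=|S|-\alpha e(S)$. Then
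\begin{equation}\label{eq:sub}
f(S\cup R)+f(S\cap R)=f(S)+f(R)-\alpha\,e(S\sm R,R\sm S).
\end{equation}

\begin{defin}
For $A\subseteq B$, we call $B$ an \emph{extension} of $A$ of \emph{size} $|B\sm A|$. It \emph{touches} a set $R\subseteq A$ if $e(B\sm A,R)>0$. The extension, or the pair $(B,A)$, is
\begin{itemize}
\item \emph{safe} if $f(S)>f(A)$ whenever $A\subsetneq S\subseteq B$;
\item \emph{tight} if $f(S)\geq f(B)$ whenever $A\subseteq S\subseteq B$;
\item \emph{rigid} if $B\neq A$ and $f(S)>f(B)$ whenever $A\subseteq S\subsetneq B$;
\item \emph{neutral} if $B\neq A$, $f(B)=f(A)$, and $f(S)>f(A)$ whenever $A\subsetneq S\subsetneq B$.
\end{itemize}
A set $A$ is \emph{$s$-closed} if $f(S)\geq f(A)$ for all its extensions $S$ of size at most $s$.
\end{defin}

An inclusion-minimal extension with $f(S)<f(A)$ is rigid. So $A$ is $s$-closed exactly when it has no rigid extension of size at most $s$. Rigid and neutral extensions are tight. We will use three simple facts.

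\begin{itemize}
\item[(E1)] If $(B,A)$ is tight and $S\supseteq A$, then $f(S\cup B)\leq f(S)$. The inequality is strict if $(B,A)$ is neutral and $S$ meets $B\sm A$ without containing it. Both statements follow from~\eqref{eq:sub}.
\item[(E2)] If $(B,A)$ and $(C,B)$ are tight, then so is $(C,A)$. Indeed, $f(C)\leq f(S\cup B)\leq f(S)$ for $A\subseteq S\subseteq C$.
\item[(E3)] If $f\geq0$ on all sets with at most $|A|(1+qs)+s$ vertices, then $A$ lies in an $s$-closed set with at most $|A|(1+qs)$ vertices. To find it, add rigid extensions of size at most $s$ while possible. Each step lowers $f$ by at least $1/q$.
\end{itemize}

An \emph{embedding} of $(B,A)$ in a graph is an injective map on $B$ that sends every edge not inside $A$ to an edge. It is \emph{strict} if it also sends every non-edge not inside $A$ to a non-edge. Its restriction to $A$ is its \emph{base}. Two extensions of $A$ have the same \emph{type} if a strict embedding with the identity base maps one onto the other. For a type $\nu$, let $a_\nu$ be the number of its automorphisms that fix $A$ pointwise.

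\begin{theorem}[J. Spencer, 1990, \cite{counting}; see also {\cite[Theorem 4]{sw}}]\label{th:count}
Let $(B,A)$ be safe and $\varepsilon>0$. A.a.s.\ every injection $A\to[n]$ is the base of $(1\pm\varepsilon)n^{f(B)-f(A)}$ embeddings of $(B,A)$ in $G$.
\end{theorem}

\begin{claim}[\cite{yar}, see {\cite[Claim 1]{yz}}]\label{cl:safe}
If $(B,A)$ is safe and $K$ is a neutral extension of $B$ touching $B\sm A$, then $(K,A)$ is safe.
\end{claim}

We also need Harris' inequality, by which decreasing events are positively correlated, and Janson's inequality (see~\cite{jlr}). For a family $\mathcal H$ of edge sets in $K_n$, put $\mu=\sum_{H\in\mathcal H}p^{|H|}$, and let $\Delta$ be the sum of $p^{|H\cup H'|}$ over ordered pairs of distinct intersecting members. Then
\begin{equation}\label{eq:janson}
\prod_{H\in\mathcal H}(1-p^{|H|})\leq\p(G\text{ contains no member of }\mathcal H)\leq e^{-\mu+\Delta}.
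\end{equation}

\section{New statements and constructions}\label{sc:new}

\subsection{Generic extensions}

We begin with a standard moment bound.

\begin{claim}\label{cl:upper}
Let $A\subseteq K$, $\gamma=\max_{A\subseteq S\subseteq K}(f(K)-f(S))$ and $\varepsilon>0$. A.a.s.\ every base has at most $n^{\gamma+\varepsilon}$ embeddings of $(K,A)$ in $G$.
\end{claim}

\begin{proof}
Let $X$ count the embeddings with a fixed base. Expand $\E X^k$ as a sum over sequences of $k$ injections. Classify each injection by the set $S\supseteq A$ of vertices that it sends to the base or to earlier images. Given $S$, it has $O(n^{|K\sm S|})$ choices and requires at least $e(K)-e(S)$ new edges. Hence $\E X^k=O(n^{k\gamma})$. Apply Markov's inequality with $k>|A|/\varepsilon$ and the union bound over the bases.
\end{proof}

The next claim lets us prescribe the neutral extensions of a generic extension. It is related to the count of maximal extensions in~\cite{zhmax}.

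\begin{claim}\label{cl:generic}
Let $(B,A)$ be safe and $s\geq1$. Let $\mathcal T$ be the set of all types of neutral extensions of $B$ that have size at most $s$ and touch $B\sm A$, and let $\mathcal T_0\subseteq\mathcal T$. A.a.s.\ every base has a strict embedding of $(B,A)$ in $G$ whose image $(B',A')$ satisfies the following conditions:
\begin{itemize}
\item no rigid extension of $B'$ of size at most $s$ touches $B'\sm A'$;
\item $B'$ has an extension of type $\nu\in\mathcal T$ if and only if $\nu\in\mathcal T_0$.
\end{itemize}
\end{claim}

\begin{proof}
Assume $B\neq A$, and put $\beta=f(B)-f(A)>0$. Call an embedding \emph{bad} if it is not strict, or if its image has a rigid extension of size at most $2s$ touching $B'\sm A'$.

A bad embedding extends to an embedding of one of finitely many pairs $(K,A)$. Here $K$ is either $B$ with an extra edge not inside $A$, or a rigid extension of $B$ touching $B\sm A$. We check that $f(K)-f(S)<\beta$ for all $A\subseteq S\subseteq K$. In the first case, this follows from safeness for $S\neq A$, and from the extra edge for $S=A$. In the second case, \eqref{eq:sub} gives
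\[
f(K)-f(S)=[f(K)-f(S\cup B)]+[f(B)-f(S\cap B)]-\alpha\,e(S\sm B,B\sm S).
\]
The brackets are at most $0$ and $\beta$, respectively. Equality in both forces $S\cup B=K$ and $S\cap B=A$, and then the last term is negative. By Claim~\ref{cl:upper}, there is $\delta>0$ such that a.a.s.\ every base has at most $n^{\beta-\delta}$ bad embeddings.

For an embedding $\psi$ and $\nu\in\mathcal T$, let $X_\nu(\psi)$ be the number of copies of $\nu$ over $\psi$, that is, the number of embeddings of $\nu$ with base $\psi$ divided by $a_\nu$. For any fixed $\varepsilon>0$, Claim~\ref{cl:upper} shows that a.a.s.\ $X_\nu(\psi)\leq n^\varepsilon$ for all $\psi$.

Suppose that $\psi$ is not bad. Then all these copies are strict, since an extra edge makes a neutral extension rigid. They are also pairwise disjoint outside $B'$. To see this, let $K_1\neq K_2$ be two of them that meet outside $B'$. Neither contains the other, so $f(K_1\cup K_2)<f(K_1)=f(B')$ by (E1). Any $S$ with $B'\subsetneq S\subsetneq K_1\cup K_2$ meets some $K_i\sm B'$ without containing it, so $f(S)>f(S\cup K_i)\geq f(K_1\cup K_2)$. Thus $K_1\cup K_2$ is a rigid extension of $B'$, a contradiction.

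Fix integers $k_\nu\geq0$, and let $K$ be obtained by attaching to $B$, disjointly, $k_\nu$ extensions of each type $\nu$. Then $f(K)=f(B)$, and $(K,A)$ is safe by repeated use of Claim~\ref{cl:safe}. An embedding $\psi$ that is not bad extends to $K$ in exactly $\prod_\nu a_\nu^{k_\nu}(X_\nu(\psi))_{k_\nu}$ ways, where $(X)_k$ is the falling factorial. The bad embeddings have $O(n^{\beta-\delta+\varepsilon\sum k_\nu})=o(n^\beta)$ such extensions in total, if $\varepsilon$ is small. Apply Theorem~\ref{th:count} to $(B,A)$ and $(K,A)$. We obtain that a.a.s., uniformly over the bases, the average of $\prod_\nu(X_\nu)_{k_\nu}$ over the embeddings that are not bad is $\prod_\nu a_\nu^{-k_\nu}+o(1)$.

These limits are the factorial moments of independent Poisson variables with means $1/a_\nu$. For such variables, the event that $X_\nu>0$ exactly for $\nu\in\mathcal T_0$ has positive probability. By the method of moments, the same holds for every distribution whose moments up to some fixed order are close enough to the Poisson ones. This gives the required embedding for every base.
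\end{proof}

\subsection{The core of a graph}

Call a set $S$ \emph{null} if $f(S)=0$. The empty set is null. By~\eqref{eq:sub}, if $f\geq0$ on all subsets of a union of null sets, then this union is null.

\begin{defin}
For a fixed integer $T$, the \emph{core} $C(\Gamma)$ of a graph $\Gamma$ is the subgraph induced on the union of all null sets with at most $T$ vertices.
\end{defin}

\begin{claim}\label{cl:core}
$\E|C(G)|=O(1)$, and $\p(C(G)\cong Y)$ converges for every graph $Y$.
\end{claim}

\begin{proof}
The expected number of null sets of any fixed size is bounded, which gives the first statement.

If $Y$ has a subset with $f<0$, or if $C(Y)\neq Y$, then the probability tends to 0. Otherwise $Y$ is null, and the expected number of sets inducing $Y$ converges. So it suffices to condition on a fixed set $V$ inducing $Y$ and to show that the conditional probability of $C(G)=V$ converges. By the first moment, $V$ is a.a.s.\ $T$-closed. Assume that it is.

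Let $S\not\subseteq V$ be null with $|S|\leq T$. Both terms on the left of~\eqref{eq:sub} for $S,V$ are non-negative. Hence $S\cup V$ and $S\cap V$ are null, and $e(S\sm V,V\sm S)=0$. Take a minimal non-empty $R\subseteq S\sm V$ with $f(V\cup R)=0$. Then $V\cup R$ is a neutral extension of $V$, and $(S\cap V)\cup R$ is null. Consequently, $C(G)\neq V$ if and only if $V$ has a neutral extension $V\cup R$ such that $R$, together with a subset of $V$, forms a null set with at most $T$ vertices. This condition describes a finite list of types $\nu$.

As $V$ is $T$-closed, every copy of these types is strict. Apply~\eqref{eq:janson} to all their possible copies. We have $\mu\to\sum1/a_\nu$. The union of two distinct copies with a common edge has $f<f(V)$: use (E1) if their vertex sets differ, and the extra edge otherwise. So $\Delta\to0$, and the conditional probability tends to $\exp(-\sum1/a_\nu)$.
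\end{proof}

\subsection{Building the property $\mathcal L$}

Let $U(x)$ be the set of vertices that lie in a triangle with $x$ (excluding $x$). Call $x$ a \emph{hub} if $U(x)$ contains two distinct non-adjacent vertices.

Now fix $x$ and write $U=U(x)$. A vertex is \emph{outer} if it is distinct from $x$ and not adjacent to $x$. An outer vertex $a$ \emph{points to} $u\in U$ if $a\not\sim u$ and $a,u$ have an outer common neighbour. Let $Y=Y(x)$ be the set of vertices that have a neighbour in $U$ and point to some vertex of $U$.

\begin{defin}
The vertex $x$ is \emph{good} if the following conditions hold.
\begin{enumerate}
\item $x$ is a hub, and no vertex of $U$ is a hub.
\item Every vertex other than $x$ has at most one neighbour in $U$.
\item For all distinct $u,u'\in U$, some neighbour of $u$ points to $u'$.
\item Every vertex of $Y$ points to only one vertex of $U$.
\item Distinct vertices of $Y$ that point to the same vertex of $U$ have no common neighbour.
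\item For every triangle $xuu^*$, at most one vertex of $Y$ adjacent to $u$ or $u^*$ lies in a triangle.
\item Every vertex is at distance at most 3 from $U\cup Y$.
\end{enumerate}
A graph has the property $\mathcal L$ if it has a good vertex.
\end{defin}

\begin{claim}\label{cl:express}
$\mathcal L$ is expressed by a sentence of quantifier depth $5$, and by a sentence with $3$ variables.
\end{claim}

\begin{proof}
The formula $U(u)$ stating that $u\in U$ has depth 1. So does
\[
P(a,u)=a\neq x\wedge a\not\sim x\wedge a\not\sim u\wedge\exists b\,(b\sim a\wedge b\sim u\wedge b\not\sim x),
\]
which states that $a$ points to $u$. The formulas $Y(a)$ (`$a\in Y$'), $\mathrm{Tr}(a)$ (`$a$ lies in a triangle') and $\mathrm{dist}(z,a)\leq3$ have depth 2. The formula $\mathrm{Hub}(u)$ has depth 3. Conditions 1--7 read as follows:
\begin{align*}
&\mathrm{Hub}(x)\wedge\forall u\,[U(u)\to\neg\mathrm{Hub}(u)],\\
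&\forall a\forall u\forall u'\,[a\neq x\wedge U(u)\wedge U(u')\wedge a\sim u\wedge a\sim u'\to u=u'],\\
&\forall u\forall u'\,[U(u)\wedge U(u')\wedge u\neq u'\to\exists a\,(a\sim u\wedge P(a,u'))],\\
&\forall a\,[Y(a)\to\forall u\forall u'\,(U(u)\wedge U(u')\wedge P(a,u)\wedge P(a,u')\to u=u')],\\
&\forall a\forall a'\,[a\neq a'\wedge Y(a)\wedge Y(a')\wedge\exists u\,(U(u)\wedge P(a,u)\wedge P(a',u))\\
&\qquad\qquad\to\neg\exists w\,(w\sim a\wedge w\sim a')],\\
&\forall a\forall a'\,[a\neq a'\wedge Y(a)\wedge Y(a')\wedge\mathrm{Tr}(a)\wedge\mathrm{Tr}(a')\\
&\qquad\qquad\to\neg\exists u\,(U(u)\wedge u\sim a\wedge(u\sim a'\vee\exists w\,(w\sim x\wedge w\sim u\wedge w\sim a')))],\\
&\forall z\exists a\,[(U(a)\vee Y(a))\wedge\mathrm{dist}(z,a)\leq3].
\end{align*}
Each has depth 4, so $\mathcal L$ has depth at most 5.

Call a formula with at most two free variables \emph{narrow} if it can be written with three variables. Quantifying a Boolean combination of narrow formulas in three variables gives a narrow formula. The formulas $u\in U(x)$, Hub, Tr, $\mathrm{dist}\leq3$ and Condition 1 are narrow.

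Assume Condition 1, and let $u\in U(x)$. Then $x$ is the only hub in $U(u)$. Indeed, any other $v\in U(u)$ is adjacent to $x$, since $u$ is not a hub. So $v\in U(x)$, and $v$ is not a hub. Therefore a narrow formula $\theta(x,a)$ may be replaced by the narrow formula
\[
\exists x\,(x\in U(u)\wedge\mathrm{Hub}(x)\wedge\theta(x,a))
\]
in $u,a$. In this way `$a=x$', `$a$ is outer', `$a\in U$' and `$a$ points to $u$' become narrow in $u,a$. Then `$a\in Y$' is narrow in $x,a$, and hence in $u,a$. The statement `$a$ is adjacent to $u$ or to a neighbour of $u$ in $U$' is narrow in $u,a$ as well.

Each of Conditions 2--6 now takes the form `for all $u\in U(x)$', followed by two quantifiers and a Boolean combination of narrow formulas in which $x$ is not free. The two quantified variables are $u',a$ in Conditions 2--4, and $a,a'$ in Conditions 5 and 6. Condition 7 uses only $x,z,a$. Hence three variables suffice.
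\end{proof}

For even $m=2h$, define a graph $H_m$ with root $x$ as follows. Take $h$ triangles that share only $x$, and let $U$ be the set of their other $m$ vertices. Join every two distinct $u,u'\in U$ by a path $u\,a_{uu'}\,a_{u'u}\,u'$ with two new vertices, and let $Y$ be the set of all $a_{uu'}$. Then $|U\cup Y|=m^2$, and $H_m$ has $3m^2/2$ edges.

\begin{claim}\label{cl:structure}
If $x$ is good, then $\{x\}\cup U(x)\cup Y(x)$ spans a copy of $H_m$, $m=|U(x)|$, with these sets as $U$ and $Y$. Moreover, there is no path $uabu'$ with distinct $u,u'\in U$ and with $a,b$ outside this copy.
\end{claim}

\begin{proof}
By Condition 2, the set $U$ induces a perfect matching. By Conditions 2 and 4, each $a\in Y$ has a unique neighbour $u\in U$ and points to a unique $u'\in U$, where $u'\neq u$. Every ordered pair $(u,u')$ arises in this way by Condition 3, and only once by Condition 5. This defines $a_{uu'}$.

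Let $b$ be an outer common neighbour of $a_{uu'}$ and $u'$. By Condition 2, $b\not\sim u$. So $b$ points to $u$, and $b=a_{u'u}$.

Finally, a vertex outside $\{x\}\cup U$ with a neighbour in $U$ is outer. So, on a path $uabu'$ as in the statement, $a$ would point to $u'$ and belong to $Y$.
\end{proof}

\subsection{Short paths in $G(n,n^{-2/3})$}

In this subsection $p=n^{-2/3}$ and $\lambda=\ln n$. Let $V\subseteq[n]$, let $P$ be a set of pairs from $V$, and let $Q\subseteq V$. Denote by $\mathcal A(V,P,Q)$ the event that $G$ has no path $uabu'$ with $\{u,u'\}\in P$ and no triangle $uab$ with $u\in Q$, where in both cases $a,b\notin V$. This event is decreasing and does not depend on the edges inside $V$. It is preserved when $V$ is enlarged.

\begin{claim}\label{cl:avoid}
$\p(\mathcal A(V,P,Q))=(1+o(1))e^{-|P|-|Q|/2}$, uniformly over $|V|\leq\lambda^3$.
\end{claim}

\begin{proof}
Use~\eqref{eq:janson}. As $p^3=n^{-2}$, we have $\mu=|P|+|Q|/2+o(1)$, and the lower bound is $e^{-\mu+o(1)}$. Two distinct forbidden subgraphs with a common edge have either two vertices outside $V$ and at least four edges, or three such vertices and at least five edges. Hence $\Delta=O(|V|^4n^{-1/3})=o(1)$.
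\end{proof}

\begin{claim}\label{cl:far}
A.a.s., for every set $R$ with $|R|\leq\lambda-3\ln\lambda$, some vertex of $G$ is at distance greater than $3$ from $R$.
\end{claim}

\begin{proof}
By the Chernoff bound, a.a.s.\ all degrees are at most $(1+n^{-1/7})n^{1/3}$. Then, for every $R$, the ball $B$ of radius 2 around $R$ satisfies $|B|\leq(1+3n^{-1/7})|R|n^{2/3}$.

Fix $R$ and expose all pairs with an end at distance at most 1 from $R$. This determines $B$. Suppose that $B$ obeys the above bound. The vertices outside $B$ have no neighbour in $B$ independently of each other, each with probability at least $(1-p)^{|B|}\geq e^{-|R|-o(1)}\geq(1-o(1))\lambda^3/n$. So the probability that none of them is at distance greater than 3 is at most $e^{-\lambda^3/2}$. There are $O(e^{\lambda^2})$ sets $R$.
\end{proof}

\section{Three main lemmas}\label{sc:lemmas}

In this section $\alpha\in(1/2,1)$ is rational with denominator $q$. Put
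\[
t=6q+2,\quad r=t+3,\quad \rho=2r^2+r,\quad d=1+q\rho,\quad T=d+r.
\]
Cores are taken with this $T$. Call a graph \emph{$\ell$-typical} if $f\geq0$ on all its sets with at most $\ell$ vertices, and the conclusion of Claim~\ref{cl:generic} holds in it for all safe pairs with at most $\ell$ vertices, all $s\leq\ell$ and all $\mathcal T_0$. By the first moment and Claim~\ref{cl:generic}, $G$ is a.a.s.\ $\ell$-typical for every fixed $\ell$.

For a set $A$, let $\N(A)$ be the set of types of its neutral extensions of size at most 3.

\begin{defin}
The \emph{profile} $\J(x)$ of a vertex $x$ is the set of isomorphism classes of the triples $(A,x,\N(A))$, where $A$ runs over all 3-closed tight extensions of $\{x\}$ with $|A|\leq t$.
\end{defin}

There are finitely many profiles. By (E2), a rigid or neutral extension of size at most 3 of any tight extension $A$ of $\{x\}$ with $|A|\leq t$ is a tight extension of $\{x\}$ of size at most $r$. This gives the following fact.

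\begin{itemize}
\item[(E4)] If $W$ contains all tight extensions of $\{x\}$ of size at most $r$, then $x$ has the same profile in $W$ as in the whole graph.
\end{itemize}

\subsection{Lemma 1}

The first lemma provides Duplicator's first move.

\begin{lemma}\label{l1}
For every $\kappa$ there is $\ell$ with the following property. If $\Gamma,\Gamma'$ are $\ell$-typical, $C(\Gamma)\cong C(\Gamma')$ and $|C(\Gamma)|\leq\kappa$, then for every $x\in\Gamma$ there is $x'\in\Gamma'$ with $\J(x')=\J(x)$.
\end{lemma}

\begin{proof}
A \emph{model} is a finite graph $W$ with subsets $D,Z$ and a vertex $x\in D$ such that
\begin{itemize}
\item[(a)] $f(S)\geq f(D)$ whenever $D\subseteq S\subseteq W$;
\item[(b)] $(W,Z)$ is safe.
\end{itemize}
Its \emph{signature} consists of the isomorphism class of the graph $Z$ with the marked subset $Z\cap D$, and the profile of $x$ in $W$. There are finitely many signatures with $|Z|\leq\kappa$. Fix one model for each of them, and let $\ell$ exceed $\kappa+T+\rho$ and the orders of all these models.

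For a null set $A$ with $|A|\leq d$, let $Z(A)$ be the union of its null extensions of size at most $r$. This set lies in the core and is determined by the position of $A$ in the core. In $\Gamma$ and $\Gamma'$ it is null.

\medskip
\textbf{Step 1: a model in $\Gamma$.} By (E3), $x$ lies in a $\rho$-closed set $D$ with $|D|\leq d$. Let $A$ be the union of all null subsets of $D$, and put $Z=Z(A)$. Let $S_1,\ldots,S_k$ be all extensions of $D$ of size at most $r$ with $f(S_i)=f(D)$. They are tight. Put $W_0=D$, $W_j=W_{j-1}\cup S_j$ and $W=W_k$. By (E1), $W$ contains all tight extensions of $\{x\}$ of size at most $r$, so (E4) applies.

We prove (a). By (E1) and $\rho$-closedness, the union $W^*$ of $D$ and at most $2r$ of the sets $S_i$ has $f(W^*)=f(D)$. We claim that
\begin{equation}\label{eq:step}
f(W_{j-1}\cup R)\geq f(W_{j-1})\quad\text{for all }R\subseteq S_j\sm W_{j-1}.
\end{equation}
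Otherwise $f(R)-\alpha e(R,W_{j-1})<0$. Since $2r\alpha>r\geq|R|$, at most $2r$ of the edges between $R$ and $W_{j-1}$ already make this expression negative. Their ends in $W_{j-1}$ lie in a union $W^*\subseteq W_{j-1}$ as above. Then $f(W^*\cup R)<f(D)$, although $W^*\cup R$ is an extension of $D$ of size at most $\rho$. This proves~\eqref{eq:step}. For $D\subseteq S\subseteq W$, relations~\eqref{eq:sub} and~\eqref{eq:step} give $f(S\cap W_j)\geq f(S\cap W_{j-1})$ for every $j$, and (a) follows.

If $S$ is a null extension of $A$ of size at most $r$, then $f(S\cup D)\leq f(D)$ by~\eqref{eq:sub}. So $S\cup D$ is one of the $S_i$, and $Z\subseteq W$.

To prove (b), let $Z\subseteq R\subseteq W$ and $f(R)\leq0$. For every $S\in\{D,S_1,\ldots,S_k\}$, by~\eqref{eq:sub} and (a),
\[
f(R\cap S)\leq f(R)+f(S)-f(R\cup S)\leq0,
\]
so $R\cap S$ is null. Hence $R\cap D=A$, and each $R\cap S_i$ is a null extension of $A$ of size at most $r$. Therefore $R=Z$. This proves (b), and taking $R=Z$ shows that $Z\cap D=A$.

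\medskip
\textbf{Step 2: a copy in $\Gamma'$.} Let $A'$ and $Z'=Z(A')$ be the images of $A$ and $Z$ under an isomorphism of the cores. Take the fixed model with the same signature as the one from Step 1. Since $\Gamma'$ is typical, it contains an induced copy $(W',D',Z',x')$ of this model such that $Z'\cap D'=A'$ and no rigid or neutral extension of $W'$ of size at most $r$ touches $W'\sm Z'$. The set $W'$ is $r$-closed. Indeed, the new vertices of a rigid extension would have no edges to $W'\sm Z'$, so together with $Z'$ they would form a set with $f<0$.

By (E4), it remains to show that $W'$ contains every tight extension of $\{x'\}$ of size at most $r$. Let $K$ be the union of such an extension with $D'$. Then $|K\sm D'|\leq r$, and $f(K)\leq f(D')$ by (E1). Suppose that $K\not\subseteq W'$, and put $S=K\cap W'$. By~\eqref{eq:sub},
\[
0\leq f(K\cup W')-f(W')=f(K)-f(S)-\alpha\,e(K\sm W',W'\sm K).
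\]
By (a), $f(S)\geq f(D')\geq f(K)$. Hence $f(K\cup W')=f(W')$, $f(S)=f(D')$ and $e(K\sm W',W'\sm K)=0$. Using (a) again, we get
\[
f(S\cap Z')\leq f(S)+f(Z')-f(S\cup Z')\leq0.
\]
Take a minimal non-empty $R\subseteq K\sm W'$ with $f(W'\cup R)=f(W')$. Then $W'\cup R$ is a neutral extension of $W'$, so it does not touch $W'\sm Z'$. Thus all neighbours of $R$ in $W'$ lie in $S\cap Z'$. It follows that $(S\cap Z')\cup R$ is null. It contains $A'$, and its other vertices lie in $K\sm D'$. So $R\subseteq Z(A')=Z'$, a contradiction.
\end{proof}

\subsection{Lemmas 2 and 3}

Call a map $\phi:D\to D'$ between vertex sets of two graphs a \emph{similarity} if both sets are 3-closed and $\phi$ is an isomorphism that carries $\N(D)$ onto $\N(D')$.

\begin{lemma}\label{l2}
Let $\Gamma,\Gamma'$ be $r$-typical, $x,y\in\Gamma$, $x'\in\Gamma'$ and $\J(x)=\J(x')$. Then there is a similarity $\phi:D\to D'$ with $x,y\in D$, $|D|\leq t$ and $\phi(x)=x'$.
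\end{lemma}

\begin{proof}
We start with an observation. Let $D$ be 3-closed and $(D,A)$ be safe. For an extension $S$ of $A$ of size at most 3, \eqref{eq:sub} gives
\[
f(S)=f(S\cap D)+[f(S\cup D)-f(D)]+\alpha\,e(S\sm D,D\sm S)\geq f(A).
\]
Equality requires $S\cap D=A$ and $e(S\sm D,D\sm A)=0$. Hence $A$ is 3-closed, and $\N(A)$ corresponds exactly to those types in $\N(D)$ that do not touch $D\sm A$.

By (E3), choose a 3-closed $D\supseteq\{x,y\}$ with $|D|\leq t$. Among the subsets of $D$ that contain $x$ and minimise $f$, let $A$ be inclusion-maximal. Then $(A,\{x\})$ is tight and $(D,A)$ is safe. By the observation, $A$ is 3-closed, so it contributes to $\J(x)$. Hence there is a similarity $A\to A'$ sending $x$ to $x'$.

Extend it to a strict embedding $\phi:D\to D'$ as in Claim~\ref{cl:generic}, with $s=3$ and with $\mathcal T_0$ consisting of the types in $\N(D)$ that touch $D\sm A$. A rigid extension of $D'$ of size at most 3 would not touch $D'\sm A'$, and so would give a rigid extension of $A'$. Thus $D'$ is 3-closed. The types in $\N(D)$ and $\N(D')$ that touch $D\sm A$ and $D'\sm A'$ agree by construction. The remaining types agree by the observation, applied in both graphs.
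\end{proof}

\begin{lemma}\label{l3}
Let $\Gamma,\Gamma'$ be $r$-typical, let $\phi:D\to D'$ be a similarity with $|D|\leq t$, and let $x,y\in D$. If $x,\phi(x)$ and $y,\phi(y)$ were chosen in the first two rounds, then Duplicator wins the game in $4$ rounds.
\end{lemma}

\begin{proof}
Since $\alpha>1/2$, a vertex outside $D$ has at most one neighbour in $D$, and likewise for $D'$. By symmetry, assume that Spoiler chooses $z\in\Gamma$ in round 3. If $z\in D$, Duplicator chooses $z'=\phi(z)$.

Suppose that $z\notin D$. Let $I$ be the set of those $v\in\{x,y\}$ that have a common neighbour $w_v\notin D$ with $z$, and fix one $w_v$ for each. Duplicator looks for $z'\notin D'$ such that
\begin{itemize}
\item[$(*)$] $z'\sim\phi(v)$ if and only if $z\sim v$, for all $v\in D$; and for $v\in\{x,y\}$, the vertices $z'$ and $\phi(v)$ have a common neighbour outside $D'$ if and only if $v\in I$.
\end{itemize}
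Let $B$ be the graph formed by $D$, the vertex $z$ with its edge to $D$ (if there is one), and the paths $z\,w_v\,v$ for $v\in I$.

\textbf{Case 1: $(B,D)$ is safe.} Take a strict embedding of $(B,D)$ with base $\phi$ such that no rigid extension of size 1 of its image touches the new vertices. The image $z'$ of $z$ satisfies $(*)$, because an unwanted common neighbour would be such an extension.

\textbf{Case 2: $(B,D)$ is not safe.} Then $f(S)\leq f(D)$ in $B$ for some $S$ with $D\subsetneq S\subseteq B$. Any such $S$ contains $z$, since otherwise each new vertex brings only one edge. It also contains every $w_v$, since adding a missing one would give $f<f(D)$, whereas $D$ is 3-closed. So $S=B$. By 3-closedness again, $f(B)=f(D)$ and $B$ is an induced subgraph of $\Gamma$. Thus $B$ is a neutral extension of $D$, and $D'$ has an extension of the same type. Let $z'$ be the image of $z$ in it. If $v\in\{x,y\}\sm I$, then $|B\sm D|\leq2$, and a common neighbour of $z'$ and $\phi(v)$ outside $D'$ would contradict the 3-closedness of $D'$. So $(*)$ holds.

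The position is now symmetric, so let Spoiler choose a new vertex $w\in\Gamma$ in round 4. If $w$ has at most one neighbour among $x,y,z$, it forms a safe extension of these vertices, and Duplicator copies it. Otherwise, if $w\in D$, she chooses $\phi(w)$. In the remaining case, $z\notin D$, and $w$ is adjacent to $z$ and to exactly one $v\in\{x,y\}$. Then $v\in I$, and she chooses a common neighbour of $z'$ and $\phi(v)$ outside $D'$.
\end{proof}

\section{Proof of the main theorem}\label{sc:proof}

\subsection{Quantifier depth 4}

By Theorems~\ref{th:ss} and~\ref{th:zh}, we may assume that $\alpha$ is a rational number in $(1/2,1)$. Let $\varphi\in\mathrm{FO}_4$. Fix $\kappa$ and take $\ell\geq r$ from Lemma~\ref{l1}.

Consider two $\ell$-typical graphs whose cores are isomorphic and have at most $\kappa$ vertices. Duplicator wins the game on them in 4 rounds. She matches profiles in round 1 by Lemma~\ref{l1}, answers $\phi(y)$ in round 2 by Lemma~\ref{l2}, and finishes by Lemma~\ref{l3}. The hypotheses of all three lemmas are symmetric, so it does not matter in which graph Spoiler moves. By Theorem~\ref{th:ef}, the two graphs agree on $\varphi$.

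Since $G$ is a.a.s.\ $\ell$-typical, $\p(G\models\varphi,\ |C(G)|\leq\kappa)$ differs by $o(1)$ from a fixed finite sum of probabilities $\p(C(G)\cong Y)$. By Claim~\ref{cl:core}, this sum converges, and $\p(|C(G)|>\kappa)=O(1/\kappa)$ uniformly in $n$. Letting $\kappa\to\infty$ proves Part 1.

\subsection{The property $\mathcal L$}

The logical statements in Part 2 are Claim~\ref{cl:express}. It remains to compute two limits. Let $p=n^{-2/3}$ and $\lambda=\ln n$.

\medskip
\textbf{Case 1: $n=\lceil e^{M^2+M}\rceil$ with $M$ even.} We show that a.a.s.\ there is no good vertex. Let $x$ be good and $m=|U(x)|=2h$. By Claims~\ref{cl:structure} and~\ref{cl:far} and Condition 7, we may assume that $m^2>\lambda-3\ln\lambda>M^2$. Hence $m\geq M+2$. The expected number of systems of $j$ triangles sharing exactly one vertex is at most $n/(2^jj!)$. This tends to 0 for $j=\lceil\lambda\rceil$, so we may also assume that $h\leq\lambda$.

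Let $V$ be the vertex set of the copy of $H_m$ at $x$, and let $Y_0$ be the set of vertices of $Y$ that lie in triangles. By Claim~\ref{cl:structure}, the event $\mathcal A(V,\binom U2,Y\sm Y_0)$ holds. By Condition 6, $|Y_0|\leq h$, and there are at most $(2m-1)^h$ possibilities for $Y_0$. The expected number of rooted copies of $H_m$ is at most $n/(2^hh!)$. By Claim~\ref{cl:avoid}, the probability that a good vertex with this $m$ exists is at most
\begin{align*}
\frac{2n(2m)^h}{2^hh!}\exp\Bigl(-\binom m2-\frac{m(m-1)-h}2\Bigr)
&\leq2n(2e)^he^{-m^2+m+h/2}\\
&\leq2ne^{-m^2+2.1m}.
\end{align*}
Since $\lambda\leq(m-2)^2+(m-2)+1=m^2-3m+3$, this is at most $2e^{3-0.9m}$. The sum over $m\geq M+2$ tends to 0.

\medskip
\textbf{Case 2: $n=\lceil e^{m^2-m/2}\rceil$ with $m=2h$.} We combine the second moment method with~\eqref{eq:janson}, in the manner of~\cite{sw}.

Enlarge $H_m$ as follows. For each triangle $xuu^*$, choose one of the $2(m-1)$ vertices $y\in Y$ adjacent to $u$ or $u^*$, and attach a triangle $ycc'$ with two new vertices. Every graph obtained in this way has $v=1+m^2+m$ vertices and $k=3(v-1)/2$ edges. Fix $V_0\subset[n]$ with $|V_0|=\lfloor n/m^4\rfloor$. Let $\mathcal F$ be the family of all such subgraphs of $K_n$ whose root is in $V_0$ and whose other vertices are outside $V_0$. Since $n^{v-1}p^k=1$ and $v/m^4\to0$,
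\[
|\mathcal F|p^k=(1+o(1))|V_0|\frac{(2(m-1))^h}{2^hh!\cdot2^h}=ne^{h+O(\ln m)}.
\]
For $F\in\mathcal F$, put $P_F=\binom U2$ and $Q_F=\{x\}\cup U\cup Y$. Let $E_F$ be the event that
\begin{itemize}
\item $F$ is an induced subgraph of $G$;
\item no vertex outside $V(F)$ has two neighbours in $V(F)$;
\item $\mathcal A(V(F),P_F,Q_F)$ holds.
\end{itemize}
Given $F\subseteq G$, all three events are decreasing in the remaining edges, and the first two have probability $1-o(1)$. By Harris' inequality and Claim~\ref{cl:avoid},
\[
\p(E_F)=(1+o(1))p^ke^{-\mu},\qquad\mu=|P_F|+\frac{|Q_F|}2=m^2-\frac m2+\frac12=\lambda+O(1).
\]
So the number $X$ of events $E_F$ that occur has $\E X=e^{h+O(\ln m)}\to\infty$.

\smallskip
\emph{On $E_F$, the root satisfies Conditions 1--6.} Every triangle of $G$ that meets $Q_F$ belongs to $F$. This gives $U(x)=U$ and Condition 1. Condition 2 is immediate.

Suppose that $a\sim u\in U$ and that $a$ points to $u'\in U$ through an outer vertex $b$. If exactly one of $a,b$ were outside $V(F)$, it would have two neighbours in $V(F)$. If both were outside, the path $uabu'$ would be forbidden. So both are in $F$, and $a=a_{uu'}$. Thus $Y(x)=Y$, and Conditions 3 and 4 hold.

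For $u_1\neq u_2$, the vertices $a_{u_1u'}$ and $a_{u_2u'}$ have no common neighbour in $F$ or outside it, which is Condition 5. Condition 6 holds by construction. We also see that, on $E_F$, the graph $F$ is determined by its root.

\smallskip
\emph{Condition 7.} Every vertex of $F$ is within distance 1 of $U\cup Y$. Suppose that $E_F$ holds and some $z\notin V(F)$ is at distance greater than 3 from $U\cup Y$. Then $\mathcal A(V(F)\cup\{z\},P,Q_F)$ holds, where $P$ consists of $P_F$ and the $m^2$ pairs $\{z,y\}$ with $y\in U\cup Y$. Let $X'$ count the graphs $F$ for which $E_F$ holds and Condition 7 fails. By Claim~\ref{cl:avoid},
\[
\E X'\leq(1+o(1))ne^{-m^2}\E X=o(\E X).
\]

\smallskip
\emph{The second moment.} Pairs $F,F'$ with the same root contribute $\E X$ to $\E X^2$. Let the roots be different. Then $I=V(F)\cap V(F')$ contains neither root. Claim~\ref{cl:avoid}, applied to $V(F)\cup V(F')$, gives
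\begin{equation}\label{eq:pair}
\frac{\p(E_F\cap E_{F'})}{\p(E_F)\p(E_{F'})}\leq(1+o(1))\,p^{-e(I)}\exp\Bigl(|P_F\cap P_{F'}|+\frac{|I|}2\Bigr),
\end{equation}
where $e(I)$ is computed in $F$. Hence the pairs with $I=\varnothing$ contribute at most $(1+o(1))(\E X)^2$.

To bound the rest, split $V(F)\sm\{x\}$ into $m$ \emph{cells}. The cell of $u\in U$ consists of $u$, all $a_{uu'}$, and the new vertices of any triangle attached to them. It has at most $m+2$ vertices. Define \emph{parents} as follows: $x$ is the parent of $u$, $u$ is the parent of $a_{uu'}$, and $y$ is the parent of $c,c'$ in an attached triangle $ycc'$. Give every edge weight $2/3$. Assign the weight of an edge between a parent and a child to the child, and split the weight of every other edge equally between its ends. Every vertex except $x$ receives total weight 1. So $f(I)$ equals the weight that vertices of $I$ receive from edges not inside $I$.

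Suppose that $I$ meets exactly $j\geq1$ cells. Each of them contains a vertex of $I$ whose parent is not in $I$, so $f(I)\geq2j/3$. Therefore
\[
p^{-e(I)}\leq n^{|I|-2j/3},\qquad|I|\leq j(m+2),\qquad|P_F\cap P_{F'}|\leq\binom j2\leq\frac{jm}2.
\]
For a given $F$, there are at most $m^j2^{j(m+2)}$ such sets $I$. Each is contained in at most a $(2v/n)^{|I|}$ fraction of the graphs $F'\in\mathcal F$. By~\eqref{eq:pair}, the pairs with $I\neq\varnothing$ contribute at most
\[
(\E X)^2\sum_{j\geq1}\bigl(e^{O(m\ln m)}n^{-2/3}\bigr)^j=o\bigl((\E X)^2\bigr),
\]
because $\lambda\sim m^2$.

Thus $\E X^2\leq(1+o(1))(\E X)^2$. By the inequalities of Chebyshev and Markov, a.a.s.\ $X>\E X/2>X'$. So a.a.s.\ $G$ has a good vertex. This completes the proof of Theorem~\ref{th:main}.

\section{Conclusion}

Divergence first appears at quantifier depth 5, the same depth at which infinite spectra first appear. For depth 4 and rational $\alpha\in(1/2,1)$, our proof gives more than convergence: the truth of every sentence is determined, with probability arbitrarily close to 1, by the core of the random graph.

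Our property $\mathcal L$ depends on two features of the exponent $2/3$: both a triangle at a vertex and a path of length 3 between two vertices are neutral. We do not know whether the $\mathrm{FO}_5$ convergence law fails at any other exponent. More generally, it would be interesting to find the minimum depth of a divergent sentence for each rational $\alpha\in(0,1)$.

\end{document}
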